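# A Cut-Set Theorem for Decentralized Stabilization of Switched, Markov Jump and Time-Varying Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a discrete-time linear plant with varying coefficients can be stabilized by control stations that each see only their own output. The theory of fixed modes answers this question for time-invariant and periodic plants. We answer it for switched plants, Markov jump plants and arbitrary bounded time-varying plants, with no assumption on how the stations are coupled. The stations know the current mode but not the future ones. To each cut of the set of stations we attach a convex model-matching problem. Stabilization is possible if and only if each of these problems has a residual smaller than one on some horizon, and the residuals determine the optimal decay rate. Linear controllers with finite memory approach this rate, and nonlinear controllers cannot improve on it. For time-invariant plants controlled over packet-dropping networks, we obtain the rate in closed form.

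## I. Introduction

In a decentralized control system, each station measures its own output and drives its own input. The first question about such a system is whether it can be stabilized at all. The difficulty is that one station can signal to another through the plant, and the set of achievable closed-loop maps is then not convex in general.

For Linear Time-Invariant (LTI) plants the question is settled. Wang and Davison [2] showed that LTI controllers succeed exactly when there is no unstable fixed mode. Anderson and Clements [3] described these modes by a rank condition on the cuts of the set of stations. Signalling by time-varying controllers removes some fixed modes [4], [5]. The remaining ones, the quotient fixed modes, were characterized by Gong and Aldeen [6], and periodic feedback and periodic plants are treated in [7].

These results depend on eigenvalues and transfer functions, which a general time-varying plant does not have. For a single station, exact conditions are known for Linear Time-Varying (LTV) plants [8], switched plants [9], [10], [11] and Markov jump plants [12]. For several stations there are sufficient conditions, such as [13], and exact results for nested or quadratically invariant structures [14], [15], [1], in which signalling conveys nothing new. Recent work on multichannel plants, such as [16], concerns the LTI case. To our knowledge, the counterpart of the fixed mode theorem has remained open for all three classes of plants.

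In this paper, we prove that counterpart. We start from an idea of Naghnaeian, Voulgaris and Elia [1]. They certify stability by requiring that a residual, affine in the design parameters, have norm less than one. One residual yields a feedback law and a second yields an observer. No spectrum is involved, so the test applies to switched and LTV plants. We merge the two residuals into a single one for each cut $(S,R)$ of the stations,
$$\mathcal E_{Z,L}=\Phi+\mathcal B_S Z+L\,\mathcal O_R .\tag{1}$$
Here $\Phi$ is the transition matrix over a window, $\mathcal B_S$ describes what the stations in $S$ can control, and $\mathcal O_R$ describes what the stations in $R$ can observe. We test (1) only on windows in which $S$ cannot signal to $R$. These convex tests turn out to be necessary and sufficient for the nonconvex decentralized problem.

The reason is a dimension count. With $N$ stations and $n$ states, the stations' linear knowledge of the initial state can grow at most $nN$ times. Small generic probing inputs make it grow whenever a station can reach another that lacks some of its knowledge. Between such events the information is nested, and the tests (1) supply a controller. The events cost only a polynomial factor, which does not affect an exponential rate. Signalling through the plant goes back to [4], [5]. Generic linear coding comes from network coding [17], which was connected to LTI fixed modes in [18].

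## II. Preliminaries

We write $|\cdot|$ for the $l_\infty$ norm of a vector and $\|\cdot\|$ for the induced matrix norm. The transpose of $M$ is $M^*$ and its spectral radius is $\varrho(M)$. The letter $c$ denotes constants that may change from line to line.

The plant will depend on a parameter $\theta_t=(\omega_t,\sigma_t)$.

- The *schedule* $\omega_t$ lies in a compact metric space $\Omega$ and obeys $\omega_{t+1}=\tau(\omega_t)$, with $\tau$ continuous.
- The *mode* $\sigma_t$ is a Markov chain on a finite set, with constant transition probabilities.

A *path* is a parameter sequence whose mode transitions all have positive probability. Given $\theta_0$, there are finitely many paths of each length. A signal is *adapted* if its value at time $t$ is a function of $\theta_0,\dots,\theta_t$.

Fix $p\in[1,\infty]$. For a nonnegative function $f$ of the path, put
$$\langle f\rangle_\theta=\big(\mathbb E[f^p\mid\theta_0=\theta]\big)^{1/p}.$$
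For $p=\infty$ this means the maximum of $f$ over the paths starting at $\theta$. The tower property gives the following fact.

**Lemma 1.** Let $f,g\ge0$, with $f$ determined by $\theta_0,\dots,\theta_s$. If the conditional $L_p$ norm of $g$ given $\theta_0,\dots,\theta_s$ is at most $f$, then $\langle g\rangle_\theta\le\langle f\rangle_\theta$.

## III. Basic Setup

The plant has state $x(t)\in\mathbb R^n$ and $N$ stations:
$$
\begin{aligned}
x(t+1)&=A(\theta_t)x(t)+\sum_{i=1}^N B_i(\theta_t)u_i(t)+w(t),\\
y_i(t)&=C_i(\theta_t)x(t)+v_i(t).
\end{aligned}\tag{2}
$$

**Assumption 1.** The matrices $A,B_i,C_i$ are continuous in $\omega$. At time $t$, every station knows $\theta_0,\dots,\theta_t$.

**Example 1.** If $\Omega$ is a point and $p=\infty$, then (2) is a switched system, with arbitrary switching or switching constrained by a graph. If $\Omega$ is a point and $p=2$, it is a Markov jump system judged in mean square. With one mode and $\tau$ a shift, it covers every bounded LTV plant (Section VI). Communication links with delays and failures can be included as extra states.

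**Definition 1 (Decentralized Controller).** A decentralized controller assigns $u_i(t)$ as a function of $\theta_0,\dots,\theta_t$ and $y_i(0),\dots,y_i(t)$ that is Borel in the measurements. For $w=v=0$, put
$$\mu(t)=\sup_\theta\ \sup_{|x(0)|\le1}\big\langle |x(t)|+|u(t)|\big\rangle_\theta ,$$
which is required to be finite. The controller is *stabilizing* if $\mu(t)\to0$. Its *rate* is $\limsup_t\mu(t)^{1/t}$. The infimum of all rates is denoted by $\rho^{opt}$.

**Definition 2 (Block-Linear Controller).** A decentralized controller is block-linear with period $T$ if
$$u_i(bT+t)=\sum_{s=0}^{t}K_i(t,s)\,y_i(bT+s),\qquad 0\le t<T,\quad b\ge0,$$
where the gains depend only on $\theta_{bT},\dots,\theta_{bT+t}$ and take finitely many values.

Each station of a block-linear controller stores at most $T$ measurements, so it is itself a stable system.

Let $\Phi(t,s)=A(\theta_{t-1})\cdots A(\theta_s)$, with $\Phi(s,s)=I$. A *cut* is a set $S\subseteq\{1,\dots,N\}$, possibly empty or full, with complement $R$. A subscript $S$ or $R$ collects the corresponding stations. For $s<t$, put
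$$G_{RS}(t,s)=C_R(\theta_t)\Phi(t,s+1)B_S(\theta_s),$$
and define $G_{ji}(t,s)$ likewise for single stations. Stacking the signals over the window $0,\dots,T-1$, with $w=v=0$, gives
$$
\begin{aligned}
x(T)&=\Phi\,x(0)+\mathcal B_Su_S+\mathcal B_Ru_R,\\
y_R&=\mathcal O_R\,x(0)+\mathcal G_{RS}u_S+\mathcal G_{RR}u_R .
\end{aligned}\tag{3}
$$
Here $\Phi=\Phi(T,0)$. The blocks of $\mathcal B_S$ are $\Phi(T,s+1)B_S(\theta_s)$, those of $\mathcal O_R$ are $C_R(\theta_t)\Phi(t,0)$, and $\mathcal G_{RS}$ is strictly lower triangular with blocks $G_{RS}(t,s)$.

## IV. Model-Matching Characterization of Decentralized Stabilizability

### A. The Residual of a Cut

**Definition 3.** A window is *silent* for $S$ if $\mathcal G_{RS}=0$. Let $\chi_S$ be the indicator of this event, and put
$$\varepsilon_S(T)=\sup_\theta\ \inf_{Z,L}\ \big\langle\,\chi_S\,\|\mathcal E_{Z,L}\|\,\big\rangle_\theta ,\tag{4}$$
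with $\mathcal E_{Z,L}$ as in (1). The blocks $Z_0,\dots,Z_{T-1}$ of $Z$ must be adapted. The matrix $L$ may depend on the whole window.

For each $\theta$, the infimum in (4) is a finite-dimensional convex problem, and for $p=\infty$ it is a linear program. The full and empty cuts are always silent. They give finite-window analogues of the feedback and observer tests of [1].

**Lemma 2.** We have $\varepsilon_S(T+T')\le\varepsilon_S(T)\,\varepsilon_S(T')$. Hence
$$\rho_S:=\lim_{T\to\infty}\varepsilon_S(T)^{1/T}=\inf_{T\ge1}\varepsilon_S(T)^{1/T}.$$
The same holds in any induced norm, with the same value of $\rho_S$.

**Theorem 1.** The following conditions are equivalent:

1. There is a stabilizing decentralized controller.
2. For every cut $S$, there is **some** horizon $T$ with $\varepsilon_S(T)<1$.
3. For **any** $\varepsilon>0$, there is a horizon $T$ with $\varepsilon_S(T)\le\varepsilon$ for all cuts.
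4. There are a block-linear controller and constants $c$ and $\rho<1$ such that, for all $\theta$ and $x(0)$ and all $w,v$ bounded by $\delta$,
$$\big\langle|x(t)|+|u(t)|\big\rangle_\theta\le c\big(\rho^t|x(0)|+\delta\big).\tag{5}$$

The next two subsections state the steps of the proof. All proofs are in the Appendix.

### B. Necessity

On a silent window, the stations in $R$ cannot distinguish initial states that differ by an element of $\ker\mathcal O_R$. Averaging the derivative of the closed loop therefore turns any controller into a feasible point of (4).

**Proposition 1.** There is a constant $\kappa_n$, depending only on $n$, such that every decentralized controller satisfies $\varepsilon_S(T)\le\kappa_n\mu(T)$ for all $S$ and $T$.

### C. Sufficiency

The first step shows that, while a cut is silent, the stations in $S$ could make the state decay if they knew it and if the signals of $R$ decayed. In this subsection $w=v=0$, and signals may be matrices.

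**Lemma 3.** Let $\rho>\rho_S$. There are a constant $c$ and an adapted linear state feedback for $u_S$ with the following property. Let $q(t)\in\{0,1\}$ be adapted and nonincreasing, with $q(-1)=1$. Suppose that $q(t)=1$ implies $G_{RS}(t,s)=0$ for all $s<t$. If $u_R$ is adapted, $\|x(0)\|\le a$, and
$$\big\langle q(t)(\|u_R(t)\|+\|y_R(t)\|)\big\rangle_\theta\le a\rho^t\quad\text{for all }t,$$
then
$$\big\langle q(t-1)(\|x(t)\|+\|u_S(t)\|)\big\rangle_\theta\le ca\rho^t\quad\text{for all }t.$$

Next suppose that $x(0)=M\xi$ for an unknown $\xi\in\mathbb R^n$. Suppose also that station $i$ knows $\Pi_i\xi$, where $\Pi_i$ is the orthogonal projection onto a subspace $V_i$.

**Definition 4.** Time $t$ is *quiet* if, for every station $j$,
$$C_j(\theta_t)\Phi(t,0)M(I-\Pi_j)=0,\tag{6}$$
$$G_{ji}(t,s)=0\quad\text{for all }s<t\text{ and all }i\text{ with }V_i\not\subseteq V_j.\tag{7}$$
Put $q(t)=1$ if all of $0,\dots,t$ are quiet, and $q(t)=0$ otherwise. Put $q(-1)=1$.

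**Lemma 4.** Let $\rho>\max_S\rho_S$. For any $\theta$, $M$ and $V_1,\dots,V_N$, there are adapted matrices $U_i(t)=U_i(t)\Pi_i$ such that the inputs $u_i=U_i\xi$ produce a state $x=X\xi$ with
$$\big\langle q(t-1)\|X(t)\|\big\rangle_\theta\le c\rho^t\|M\|\quad\text{for all }t.$$
The constant $c$ depends only on the plant, $p$ and $\rho$.

The last step adds the probing inputs and restarts Lemma 4 at each time that is not quiet.

**Proposition 2.** Let $\rho>\max_S\rho_S$. There is a block-linear controller, of some period $T$, whose closed-loop map $X(T):x(0)\mapsto x(T)$ satisfies $\langle\|X(T)\|\rangle_\theta<\rho^T$ for all $\theta$.

## V. Optimal Decay Rate

**Theorem 2.** The optimal rate is
$$\rho^{opt}=\max_S\rho_S .$$
It is unchanged if only block-linear controllers are allowed.

**Corollary 1.** The plant has a stabilizing decentralized controller if and only if every two-station plant obtained by merging the stations into two groups has one.

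### A. A Convergent Algorithm

**Algorithm 1** (for finite $\Omega$).

*Step 1.* Set $T=1$.

*Step 2.* Solve the convex problems (4), and put $\bar\rho_T=\max_S\varepsilon_S(T)^{1/T}$.

*Step 3.* If $\bar\rho_T<1$, stop and build the controller of Proposition 2. Otherwise increase $T$ by one and return to Step 2.

By Lemma 2 and Theorem 2, $\bar\rho_T\ge\rho^{opt}$ and $\bar\rho_T\to\rho^{opt}$. The algorithm therefore stops exactly when the plant can be stabilized.

**Remark 1.** We claim no bound on the horizon. For a switched plant without inputs, $\rho^{opt}$ is the joint spectral radius, and whether this is at most one is undecidable [19].

### B. Packet-Dropping Networks

Consider an LTI plant $(A,B_i,C_i)$ whose stations are also joined by directed links. A link $e$ from $i$ to $j$ adds a scalar state $r_e(t+1)=u_e(t)$. Station $i$ chooses $u_e$, and station $j$ measures $\gamma_e(t)r_e(t)$. The vector $\gamma(t)$ of zeros and ones is the mode. It is independent and identically distributed over time.

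Let $\pi_S$ be the probability that all links from $S$ to $R$ fail in a given step, with $\pi_S=1$ if there is no such link. Let $\mathcal X_S$ be the reachable subspace of $(A,B_S)$, and let $\mathcal N_R$ be the unobservable subspace of $(C_R,A)$. When $\mathcal X_S\subseteq\mathcal N_R$, let $\bar A_S$ be the map induced by $A$ on $\mathcal N_R/\mathcal X_S$. Put $\varrho(\bar A_S)=0$ if this quotient is trivial.

**Corollary 2.** For $p<\infty$,
$$\rho^{opt}=\max_{S:\ \mathcal X_S\subseteq\mathcal N_R}\ \pi_S^{1/p}\,\varrho(\bar A_S).$$
In particular, mean-square stabilization is possible if and only if $\pi_S\,\varrho(\bar A_S)^2<1$ for every such cut.

Without links, this recovers the known LTI criterion [6], [7]. Conditions in terms of cut failure probabilities were obtained for a single actuating station in [20], [21]. Corollary 2 allows any number of sensing and actuating stations. Unlike those papers, it assumes that all stations know the states of all links.

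## VI. Extension to Other Classes of Plants

### A. Arbitrary Time-Varying Plants

Let $A(t),B_i(t),C_i(t)$ be bounded sequences known to the stations. The matrices in (3) now refer to a window $t_0,\dots,t_0+T-1$.

**Theorem 3.** The following conditions are equivalent:

1. Some causal maps $y_i\mapsto u_i$, possibly nonlinear, give a finite $l_\infty$ gain from $(x(0),w,v)$ to $(x,u)$.
2. There are $T$ and $\kappa$ such that, for all $t_0$, all cuts and all Euclidean unit vectors $\xi,\zeta$,
$$|\zeta^*\Phi\,\xi|\le\tfrac12+\kappa\big(|\mathcal B_S^*\zeta|+|\mathcal O_R\xi|+\|\mathcal G_{RS}\|\big).\tag{8}$$
3. A block-linear controller, whose gains depend on time alone, makes the loop uniformly exponentially stable with finite $l_\infty$ gain.

Inequality (8) says that every direction that fails to decay is controlled by $S$ or observed by $R$, unless $S$ can signal to $R$. The full and empty cuts give conditions of the uniform stabilizability and detectability type studied in [8].

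### B. A Continuum of Modes

The finiteness of the mode set cannot be dropped. Consider
$$
\begin{aligned}
x_1(t+1)&=2x_1(t)+u_2(t), & y_1(t)&=x_1(t),\\
x_2(t+1)&=u_1(t), & y_2(t)&=x_1(t)\cos\sigma_t+x_2(t)\sin\sigma_t .
\end{aligned}\tag{9}
$$

**Proposition 3.** Let $p=\infty$, with arbitrary switching. If the modes of (9) range over any finite subset of $[0,\pi]$, then $\rho^{opt}=0$. If they range over all of $[0,\pi]$, then every $\varepsilon_S(2)$ still vanishes, but no decentralized controller is stabilizing.

## VII. Illustrative Example

Consider the two-station plant
$$
\begin{aligned}
x_1(t+1)&=a_tx_1(t)+u_2(t), & y_1(t)&=x_1(t),\\
x_2(t+1)&=b_tu_1(t), & y_2(t)&=b_tx_2(t).
\end{aligned}
$$
Let $(a_t,b_t)=(\alpha,1)$ in mode 1 and $(a_t,b_t)=(\beta,0)$ in mode 2, where $0<\beta<1<\alpha$. Station 1 sees $x_1$, but only station 2 can act on it.

Here $\Phi=\operatorname{diag}(\prod_ta_t,\,0)$. For the full cut, the choice $u_2(0)=-a_0x_1(0)$ gives a zero residual. For the empty cut, $L$ cancels $\Phi$ using $y_1(0)$. The cut $\{2\}$ is never silent when $T\ge2$.

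The cut $\{1\}$ is silent exactly when mode 1 does not occur twice in a row. Neither $Z$ nor $L$ can change the upper left entry of $\Phi$, so the least residual is $\prod_ta_t$. Under arbitrary switching, Theorem 2 gives
$$\rho^{opt}=\sqrt{\alpha\beta}.$$
When $\alpha\beta\ge1$, no decentralized controller is stabilizing. Yet a centralized controller is deadbeat, and neither frozen mode has an unstable quotient fixed mode.

Now let the modes be independent, with mode 1 having probability $\nu\in(0,1)$, and let $p=2$. Summing over the silent paths gives
$$(\rho^{opt})^2=\varrho\begin{bmatrix}0&\nu\alpha^2\\(1-\nu)\beta^2&(1-\nu)\beta^2\end{bmatrix}.$$
Mean-square stabilization is thus possible exactly when $(1-\nu)\beta^2(1+\nu\alpha^2)<1$. For $\alpha=4$ and $\beta=1/2$, it is impossible exactly when $|\nu-15/32|\le\sqrt{33}/32$, that is, for $\nu$ between about $0.289$ and $0.648$.

## VIII. Conclusion

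We extended the fixed mode theorem to switched, Markov jump and time-varying plants in discrete time. One convex residual for each cut decides whether decentralized stabilization is possible and gives the optimal rate. Finite-memory linear controllers suffice. The constructed controllers may have a long period and large gains, and we have not optimized any closed-loop norm. Continuous-time plants, and modes known only to some stations, are not covered.

## IX. Appendix

### A. Proof of Lemma 2

Split a window of length $T+T'$ in two, and mark the matrices of the second part with a prime. Take $(Z,L)$ for the first part, with residual $\mathcal E$. Take $(Z',L')$ for the second part, chosen once $\theta_T$ is known, with residual $\mathcal E'$.

Put $F=\Phi+\mathcal B_SZ$ and use the adapted input $\operatorname{col}(Z,Z'F)$. The resulting state map is
$$(\Phi'+\mathcal B_S'Z')F=\mathcal E'\mathcal E-\mathcal E'L\,\mathcal O_R-L'\mathcal O_R'F .$$
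If the long window is silent, then both parts are silent and $\mathcal O_R'\mathcal B_S=0$. Hence $\mathcal O_R'F=\mathcal O_R'\Phi$. The observation matrix of the long window is $\operatorname{col}(\mathcal O_R,\mathcal O_R'\Phi)$, so the choice $[\,\mathcal E'L\ \ L'\,]$ gives the residual $\mathcal E'\mathcal E$.

Lemma 1 and the Markov property now give the inequality, and Fekete's lemma gives the limit. The argument works in any induced norm. All norms on $n\times n$ matrices are equivalent, so the limit does not depend on the norm. ∎

### B. Proof of Proposition 1

Fix a smooth $\varphi\ge0$ with integral one and compact support in $\{|\xi|<1\}$. For a Borel vector function $f$ that is bounded on the unit ball, put
$$\mathcal D[f]=-\int f(\xi)\,\nabla\varphi(\xi)^*\,d\xi .$$
This operation has three properties.

- If $f(\xi)=M\xi$, then $\mathcal D[f]=M$, by integration by parts.
- If $f$ is invariant under translations along $\eta$, then $\mathcal D[f]\eta=0$. Indeed, $\int f(\xi)\varphi(\xi+h\eta)\,d\xi$ is constant for small $h$.
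- We have $\|\mathcal D[f]\|\le\int|f|\sum_k|\partial_k\varphi|\,d\xi$.

Fix $\theta$, and regard the closed-loop signals as functions of $\xi=x(0)$. On each path they are Borel, and they are bounded on the unit ball because $\mu$ is finite. Put $Z_t=\mathcal D[u_S(t)]$, which is adapted.

On a silent path, (3) gives $y_R=\mathcal O_R\xi+\mathcal G_{RR}u_R$. By induction on time, $u_R$ depends on $\xi$ only through $\mathcal O_R\xi$. Thus $\mathcal D[\mathcal B_Ru_R]$ vanishes on $\ker\mathcal O_R$, and so it equals $L\mathcal O_R$ for some $L$. Applying $\mathcal D$ to the first line of (3) gives $\mathcal E_{Z,L}=\mathcal D[x(T)]$. Minkowski's inequality then gives the claim with $\kappa_n=\int\sum_k|\partial_k\varphi|\,d\xi$. ∎

### C. Proof of Lemma 3

Choose $\rho_1\in(\rho_S,\rho)$ and $H$ with $\varepsilon_S(H)<\rho_1^H$. For each $\theta=(\omega,\sigma)$, choose $Z$ and $L$, as functions of the modes, such that
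$$\langle\chi_S\|\mathcal E_{Z,L}\|\rangle_\theta<\rho_1^H .$$
The same choice works for schedules near $\omega$. Indeed, the residuals are continuous in the schedule, and a path that is not silent remains so under small changes. By compactness, finitely many choices serve all $\theta$. In particular, $Z$ and $L$ can be taken uniformly bounded.

On the block $bH,\dots,(b+1)H-1$, let $(Z,L)$ be the choice for $\theta_{bH}$ and apply $u_S=Zx(bH)$. Let $\mathcal E_b$ be the residual of this block and $\chi_b$ its silence indicator. If the block is silent, (3) gives
$$x((b+1)H)=\mathcal E_b\,x(bH)-Ly_R+(\mathcal B_R+L\mathcal G_{RR})u_R .$$
Put $e_b=q(bH-1)\|x(bH)\|$. If $q((b+1)H-1)=1$, then the block is silent and $q=1$ at all earlier times. Therefore
$$e_{b+1}\le\chi_b\|\mathcal E_b\|\,e_b+c\sum_{t=bH}^{(b+1)H-1}q(t)\big(\|u_R(t)\|+\|y_R(t)\|\big).$$
By Lemma 1,
$$\langle e_{b+1}\rangle_\theta\le\rho_1^H\langle e_b\rangle_\theta+ca\rho^{bH}.$$
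Since $\rho_1<\rho$, it follows that $\langle e_b\rangle_\theta\le ca\rho^{bH}$. For $t$ in block $b$,
$$\|x(t)\|+\|u_S(t)\|\le c\Big(\|x(bH)\|+\sum_{bH\le s<t}\|u_R(s)\|\Big).$$
Multiplying by $q(t-1)$ and using the monotonicity of $q$ completes the proof. ∎

### D. Proof of Lemma 4

Say that a signal $f$ *decays* if $\langle q(t)\|f(t)\|\rangle_\theta\le c\rho^t\|M\|$ for all $t$. Define
$$Y_j(t)=C_j(\theta_t)\Phi(t,0)M+\sum_{i:\,V_i\subseteq V_j}\ \sum_{s<t}G_{ji}(t,s)U_i(s).$$
By (7), this is the true output map of station $j$ whenever $q(t)=1$. We construct $U_j$ by induction on $\dim V_j$, so that $U_j=U_j\Pi_j$ and both $U_j$ and $Y_j$ decay.

Let $V$ be one of the subspaces, with projection $\Pi$. Put
$$D=\{j:V_j=V\},\qquad R=\{j:V_j\subsetneq V\},$$
and let $S$ be the complement of $R$. The inputs of $R$ have already been constructed. If $i\in S$ and $j\in R$, then $V_i\not\subseteq V_j$. So, by (7), $q$ satisfies the hypothesis of Lemma 3 for this cut.

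Run an auxiliary copy of the plant from the initial state $M\Pi$. Drive it by the inputs $U_R$ and by the feedback of Lemma 3 for $u_S$. For $j\in D$, let $U_j$ be the input of station $j$ in this copy. For $i\in R$ we have $\Pi_i\Pi=\Pi_i$, so every signal of the copy is unchanged by right multiplication by $\Pi$. In particular, $U_j=U_j\Pi_j$ for $j\in D$.

Let $j\in R\cup D$ and $q(t)=1$. By (7), only stations $i$ with $V_i\subseteq V_j$ affect the output of $j$ in the copy at time $t$. These stations lie in $R\cup D$, so their inputs in the copy are the $U_i$. Also, by (6) and $\Pi_j\Pi=\Pi_j$,
$$C_j(\theta_t)\Phi(t,0)M\Pi=C_j(\theta_t)\Phi(t,0)M .$$
Hence the output of $j$ in the copy equals $Y_j(t)$.

It follows that the inputs and outputs of $R$ in the copy decay. By Lemma 3, so do its state and its inputs $u_S$. Therefore $U_j$ and $Y_j$ decay for $j\in D$, which completes the induction.

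All inputs and outputs of the true plant now decay. Lemma 3 for the empty cut gives the bound on $X$. We used Lemma 3 at most $N+1$ times, there are finitely many cuts, and $\|\Pi\|\le\sqrt n$. So the constant does not depend on $\theta$, $M$ or the $V_i$. ∎

### E. Proof of Proposition 2

Choose $\rho_0$ with $\max_S\rho_S<\rho_0<\rho$, and let $c_0$ be the constant of Lemma 4 for $\rho_0$. Fix $T$ and $\theta_0=\theta$.

We construct adapted maps $x(t)=X(t)x(0)$ and $u_i(t)=U_i(t)x(0)$. Let $V_i(t)$ be the span of the rows of $C_i(\theta_s)X(s)$ over $s\le t$. We will keep the rows of $U_i(t)$ in $V_i(t)$. There are then adapted gains with
$$U_i(t)=\sum_{s\le t}K_i(t,s)\,C_i(\theta_s)X(s),$$
and by induction on time the feedback with these gains reproduces $X$.

*1) Phases.* We divide the window into phases, the first of which starts at time $0$. Suppose a phase starts at $t_0<T$, and put $M=X(t_0)$ and $V_i=V_i(t_0)$. If $M=0$, set all remaining inputs to zero and let the phase run to $T$.

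Otherwise, apply Definition 4 and Lemma 4 with the time origin at $t_0$. Let $\bar U_i$ be the resulting inputs, and use
$$U_i(t)=\bar U_i(t)+\Xi_i(t)\Pi_i .$$
The probing matrices $\Xi_i(t)$, for $t_0\le t<T$, are fixed at time $t_0$. The phase ends at the first time $t_1$ that is not quiet, or at $T$ if that comes first. Time $t_0$ is quiet by the definition of $V_i$, so $t_1>t_0$.

*2) Choice of the probes.* For the purpose of choosing $\Xi$, compute $X(t)$ as though the phase lasted until $t$. We impose two requirements on every continuation of the path and every $t\in(t_0,T]$.

- The probes change $X(t)$ by at most $\rho_0^{t-t_0}\|M\|$ in norm.
- If (7) fails for station $j$ at time $t$, then $C_j(\theta_t)X(t)(I-\Pi_j)\ne0$.

The first requirement holds for all small $\Xi$. In the second, the expression is affine in $\Xi$. It contains a term
$$G_{ji}(t,s)\,\Xi_i(s)\,\Pi_i(I-\Pi_j)$$
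with $G_{ji}(t,s)\neq0$ and $V_i\not\subseteq V_j$, so that $\Pi_i(I-\Pi_j)\ne0$. The expression is therefore not constant, and its zeros lie in a proper affine subspace. There are finitely many continuations, times and stations. Finitely many proper affine subspaces cannot cover a ball, so both requirements can be met.

*3) Number of phases.* Suppose a phase ends at $t_1<T$. Then (6) or (7) fails at $t_1$ for some station $j$. If (7) fails for $j$, the choice of the probes gives
$$C_j(\theta_{t_1})X(t_1)(I-\Pi_j)\ne0 .\tag{10}$$
If (7) holds for $j$, then every input of this phase that reaches $y_j(t_1)$ satisfies $U_i(I-\Pi_j)=0$. The left side of (10) then equals the left side of (6), which is nonzero. So (10) holds in both cases, and $V_j(t_1)$ is strictly larger than $V_j(t_0)$. Since $\sum_j\dim V_j(t)\le nN$, there are at most $nN+1$ phases.

*4) Estimate.* If $t_1=t$, then all times from $t_0$ to $t-1$ are quiet. By Lemma 4 and the smallness of the probes, the conditional $L_p$ norm of $\mathbf 1\{t_1=t\}\|X(t)\|$, given $\theta_0,\dots,\theta_{t_0}$, is at most
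$$(c_0+1)\rho_0^{t-t_0}\|X(t_0)\|.$$
There are at most $T^{nN}$ possible lists of phase end times. Apply Lemma 1 repeatedly for each list, and add the results. This gives
$$\langle\|X(T)\|\rangle_\theta\le(c_0+1)^{nN+1}\,T^{nN}\rho_0^T .$$
For large $T$, the right side is less than $\rho^T$, and it does not depend on $\theta$.

*5) Finitely many gains.* For each $\theta=(\omega,\sigma)$, the gains form a finite table indexed by the modes. With this table fixed, $\langle\|X(T)\|\rangle$ is continuous in the schedule. The strict inequality thus persists near $\omega$, and by compactness finitely many tables serve all $\theta$. On block $b$, use the table for $\theta_{bT}$. ∎

### F. Proofs of Theorems 1 and 2 and Corollary 1

Take $\rho>\max_S\rho_S$ and the controller of Proposition 2. Let $M_b$ be its closed-loop map on block $b$. If $w$ and $v$ are bounded by $\delta$, then $|x(bT)|\le e_b$, where
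$$e_0=|x(0)|,\qquad e_{b+1}=\|M_b\|e_b+c\delta .$$
Lemma 1 gives $\langle e_{b+1}\rangle_\theta\le\rho^T\langle e_b\rangle_\theta+c\delta$. Within block $b$, we have $|x|+|u|\le c(e_b+\delta)$. Hence $\mu(t)\le c\rho^t$, and (5) holds if $\rho<1$.

We prove Theorem 1 in the order $1\Rightarrow3\Rightarrow2\Rightarrow4\Rightarrow1$. The first implication is Proposition 1, and the second and fourth are immediate. For the third, Lemma 2 gives $\max_S\rho_S<1$, and the preceding paragraph applies.

The preceding paragraph also shows that block-linear controllers approach the rate $\max_S\rho_S$. By Proposition 1, no controller has a smaller rate. This proves Theorem 2.

The cuts of a merged plant are cuts of the original plant, with the same residuals. Every cut of the original plant arises from some merger. So Corollary 1 follows from Theorem 1. ∎

### G. Proof of Corollary 2

Let $T>n$. If $\mathcal X_S\not\subseteq\mathcal N_R$, then $C_RA^kB_S\neq0$ for some $k<n$. No window is silent, and $\rho_S=0$.

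Otherwise, a window is silent exactly when all links from $S$ to $R$ fail at times $1,\dots,T-1$. This event has probability $\pi_S^{T-1}$. Let $P$ and $P'$ be the orthogonal projections onto $\mathcal N_R$ and $\mathcal X_S^\perp$. Multiplying the plant block of any residual by $P'$ on the left and $P$ on the right gives $P'A^TP$. Conversely,
$$P'A^TP=A^T-(I-P')A^TP-A^T(I-P)$$
is attained by a pair $(Z,L)$ that does not depend on the path and does not use the links. The link blocks of this residual are zero.

In Euclidean norms, $\|P'A^TP\|$ is the norm of the $T$th power of $\bar A_S$. Therefore $\rho_S=\pi_S^{1/p}\varrho(\bar A_S)$, and Theorem 2 applies. ∎

### H. Proof of Theorem 3

$1\Rightarrow2$) Let the gain be $\gamma\ge1$, and choose $k\ge1$ such that $|A(t)x+\sum_iB_i(t)u_i|\le k\max(|x|,|u|)$ for all $t$. Put $\lambda=1+1/(2\gamma k)$, and choose $T$ with $\sqrt n\,\gamma\lambda^{-T}\le1/2$. Put $\eta=\lambda^{-T}/(2\gamma)$.

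Fix $t_0$, $S$, $\xi$ and $\zeta$. If $|\mathcal O_R\xi|+\|\mathcal G_{RS}\|>\eta$, then (8) holds for a large enough $\kappa$, because $\Phi$ is bounded uniformly in $t_0$. So assume that $|\mathcal O_R\xi|+\|\mathcal G_{RS}\|\le\eta$.

Finite gain implies that zero data produce zero signals. Keep the plant at rest before $t_0$, and set $x(t_0)=\xi$ by means of $w(t_0-1)$ or the initial state. On the window, choose recursively
$$v_R=-C_Rx,\qquad v_S=0,\qquad w=(\lambda-1)\Big(Ax+\sum_iB_iu_i\Big).$$
Set the disturbances to zero afterwards. The stations in $R$ see only zeros, so $u_R=0$ on the window. The scaled signals $\tilde x=\lambda^{t_0-t}x$ and $\tilde u=\lambda^{t_0-t}u$ obey the undisturbed plant equation on the window.

Let $m$ be the $l_\infty$ norm of $(x,u)$. It is finite because the disturbances have finite support. On the window,
$$|w|\le\frac m{2\gamma},\qquad|v|\le\lambda^T\big(|\mathcal O_R\xi|+\|\mathcal G_{RS}\|m\big)\le\frac{\max(1,m)}{2\gamma}.$$
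The gain bound gives $m\le\max(\gamma,m/2)$, so $m\le\gamma$. Since $\Phi\xi=\tilde x(t_0+T)-\mathcal B_S\tilde u_S$,
$$|\zeta^*\Phi\xi|\le\sqrt n\,\gamma\lambda^{-T}+c\gamma\,|\mathcal B_S^*\zeta| .$$
This proves (8).

$2\Rightarrow3$) Let $\Omega$ be the closure, in the product topology, of the set of shifts of the coefficient sequence. It is compact and metrizable. Let $\tau$ be the shift, and use a single mode. By continuity, (8) holds for every $\omega\in\Omega$.

On a silent window, let $P$ and $P'$ be the orthogonal projections onto $\ker\mathcal O_R$ and $\ker\mathcal B_S^*$. By (8), $P'\Phi P$ has Euclidean norm at most $1/2$. Moreover,
$$P'\Phi P=\Phi-(I-P')\Phi P-\Phi(I-P)$$
has the form (1). Here $Z$ is adapted because $\omega_0$ determines the whole window. Lemma 2 gives $\rho_S\le2^{-1/T}$ for every cut. Condition 4 of Theorem 1 therefore holds. It applies from the start of every block, where the controller's memory is reset, so the exponential stability is uniform.

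$3\Rightarrow1$) This is immediate. ∎

### I. Proof of Proposition 3

For $T=2$ we have $\Phi=\operatorname{diag}(4,0)$. The full cut, the empty cut and the cut $\{2\}$ are handled as in Section VII. The cut $\{1\}$ is silent only if $\sin\sigma_1=0$. In that case $\mathcal O_R$ contains the row $\pm[\,2\ \ 0\,]$, and $L$ cancels $\Phi$. So all the residuals vanish, and Theorem 2 gives the first claim.

Now allow every mode in $[0,\pi]$, and fix any decentralized controller. Compare the trajectories from $x(0)=(1,0)$ and $x(0)=0$ under a common mode sequence. Their difference at time $t$ is determined by $\sigma_0,\dots,\sigma_{t-1}$. Choose $\sigma_t$ so that $(\cos\sigma_t,\sin\sigma_t)$ is orthogonal to this difference. Station 2 then receives the same data on both trajectories and applies the same inputs. The two values of $x_1(t)$ differ by $2^t$, so the controller is not stabilizing. ∎
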